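\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lp}{\Lambda^{\circ}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}

\title{The Equivariant Differential Topology of Sobolev Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to homeomorphism, the circle action on the space of prime Sobolev loops in a closed manifold depends only on the homotopy type of the manifold.
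We show that up to diffeomorphism it also determines the rational Pontryagin classes, and hence the Witten genus.
When the K-theory of the manifold is torsion-free, these data classify the action after multiplication by a Hilbert space.
We also show that the circle action determines the polarisation on which the Dirac operator of a loop space is built.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In \cite{St1,St2} Stacey constructed an $S^1$--equivariant Dirac operator on the loop space of a string manifold $M$.
Its ingredients, in particular the polarisation of the tangent bundle and the spin structure, are all imported from $M$.
So is its expected index, the Witten genus, which is computed at the constant loops \cite{Wi}.
In this paper we shall determine how much of this belongs to the loop space itself.

Without the circle action the answer is that none of it does.
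Let $\Lambda M$ be the Hilbert manifold of $H^1$--loops in $M$.
Its tangent bundle is trivial \cite{Ku} and its diffeomorphism type depends only on the homotopy type of $M$ \cite{BK,EE}.
With the circle action one recovers $M$ as the fixed point set, but this says nothing about the rest of the loop space.
We therefore discard all loops with non-trivial stabiliser.
What remains is the dense open set $\Lp M$ of \emph{prime} loops, on which the circle acts freely.
In the following theorem the circle acts trivially on $\ell^2$.

\begin{theorem}
\label{th:class}
Let $M$ and $N$ be closed connected manifolds of positive dimension.
\begin{enumerate}
\item The spaces $\Lp M$ and $\Lp N$ are equivariantly homeomorphic if and only if $M$ and $N$ are homotopy equivalent.
\item If $\Lp M \times \ell^2$ and $\Lp N \times \ell^2$ are equivariantly $C^1$--diffeomorphic, in particular if $\Lp M$ and $\Lp N$ are, then there is a homotopy equivalence $M \to N$ which preserves the rational Pontryagin classes.
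\item If there is a homotopy equivalence $h \colon M \to N$ with $h^* TN \otimes \C \cong TM \otimes \C$ then $\Lp M \times \ell^2$ and $\Lp N \times \ell^2$ are equivariantly $C^\infty$--diffeomorphic.
\end{enumerate}
If $K^0(M)$ is torsion-free, for example if $H^*(M;\Z)$ is, then the converse of (2) holds for the products with $\ell^2$.
\end{theorem}

A smooth free circle action on a Hilbert manifold is a smooth principal bundle, and so is classified by homotopy theory.
Theorem~\ref{th:class} is possible because the action on $\Lambda M$ is not smooth: each rotation is a diffeomorphism, but a typical orbit is only a continuous curve.

\begin{corollary}
\label{cor:witten}
The Witten genus of a closed connected oriented manifold $M$ is determined up to sign by the free circle action on the $C^1$--manifold $\Lp M$.
\end{corollary}

The rigidity in part (2) is a local phenomenon.
Let $\ev$ denote evaluation of a loop at time $0$.

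\begin{theorem}
\label{th:local}
Let $U \subseteq \Lambda M \times \ell^2$ be a non-empty invariant open set and let $f \colon U \to \Lambda N \times \ell^2$ be an equivariant $C^1$--map whose derivative is everywhere invertible.
Then $\dim M = \dim N$ and $f^* \ev^* p_j(N) = \ev^* p_j(M)$ in $H^{4j}(U;\Q)$ for all $j$.
\end{theorem}

The same mechanism controls the polarisation.
By a \emph{polarisation} of a real Hilbert bundle we mean a norm-continuous field of complex structures modulo compact operators.

\begin{theorem}
\label{th:pol}
The derivative of an equivariant $C^1$--map from an invariant open subset of $\Lambda M$ to $\Lambda N$ intertwines the standard polarisations.
An invariant polarisation of $T \Lambda M$ which agrees with the standard one at a single loop agrees with it on the whole component of that loop.
\end{theorem}

The second statement also holds for the $L^2$--completed tangent bundle of the smooth loop space, which is where the spin structure of \cite{St1} lives.
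Thus the obstruction to that spin structure cannot be evaded by choosing another invariant polarisation of positive energy.

These results have limits which we state at once.
We do not compute the analytic index of Stacey's operator, and we say nothing about the conjectured relation between that index and Ricci curvature \cite{Sto}.
We do not know when the factor $\ell^2$ can be removed from part (3) of theorem~\ref{th:class}.
When $K^0(M)$ has torsion, parts (2) and (3) leave a finite ambiguity; theorem~\ref{th:formal} then gives an exact criterion, but in terms of bundles over the loop space.

\medskip

The proof has three stages.

The first, in sections~\ref{sec:linear} and~\ref{sec:bundle}, concerns derivatives.
The derivative of an equivariant $C^1$--map has a norm-continuous orbit under conjugation by rotations.
Such an operator is almost a band matrix with respect to Fourier modes.
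The algebra of these operators carries a trace, and the trace detects characteristic classes.

The second, in section~\ref{sec:prime}, is the homotopy theory of the space of prime loops.
This converts statements about loop spaces into statements about $M$ and $N$.

The third, in section~\ref{sec:class}, is the construction of diffeomorphisms.
We show that every equivariant Fredholm map of tangent bundles can be deformed to the derivative of a map, and then pass from Fredholm maps to diffeomorphisms by infinite repetition.
Section~\ref{sec:dirac} collects the consequences.

\medskip

The invariants are given by a formula.
Embed $M$ in $\R^d$, let $P(\gamma)$ be the pointwise projection of loops in $\R^d$ onto $T_\gamma \Lambda M$, and let $\Pi_k$ be the projection onto the $k$th Fourier mode.
Then, up to a universal constant, $\ev^* \ch_j(TM \otimes \C)$ is represented by
\[
 \lim_{K \to \infty} \frac1K \sum_{k=1}^K \tr \big( \Pi_k \, P (dP)^{2j} \, \Pi_k \big).
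\]
For $j = 0$ this expresses $\dim M$ as the number of tangent directions per Fourier mode.

\subsection{History and Credits}

The classification of Hilbert manifolds by homotopy type is due to Burghelea and Kuiper \cite{BK} and to Eells and Elworthy \cite{EE}, and in the topological category to Henderson and Schori \cite{HS}.
The idea of integrating Fredholm bundle maps comes from Elworthy and Tromba \cite{ET}, and the infinite repetition is Mazur's \cite{Ma}.
Section~\ref{sec:class} adapts both to an action which is not differentiable.

Polarisations of loop spaces are discussed in \cite{PS,CJS}, and the obstruction to a spin structure in \cite{Mc}.
Cohen and Stacey \cite{CS} studied when the standard polarisation can be refined to an actual splitting.
Our question is whether the polarisation itself can be changed.

The algebra of section~\ref{sec:linear} is essentially the uniform Roe algebra of $\Z$, and its trace is an instance of Roe's \cite{Roe}.
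The expanded loop group of \cite{St1} is built from band operators of a similar kind.
Characteristic classes of Hilbert bundles with such structure groups were studied by Kato, Kishimoto and Tsutaya \cite{KKT}, and the resulting forms on a loop space are of the type called leading order classes by Paycha and Rosenberg \cite{PR}.
In those papers the structure group is part of the data.
The new point here is that the circle action imposes it, and that the resulting invariants come close to classifying the action.

\subsection{Notation}

We write $S^1 = \R/\Z$ and $z = e^{2\pi i t}$.
The manifolds $M$ and $N$ are closed, connected, of positive dimension, and embedded in the same $\R^d$.
Let $H = H^1(S^1,\R^d)$.
The rotations $(\rho_t \gamma)(s) = \gamma(s+t)$ form a strongly continuous orthogonal action on $H$.
Differentiability is in the sense of Fr\'echet, so a $C^1$--map has a norm-continuous derivative.

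We use the following standard facts, see \cite{Kl}.
The space $\Lambda M$ is a closed smooth submanifold of $H$ and its inclusion in the space of continuous loops is a homotopy equivalence.
Composition with the nearest point projection onto $M$ defines a smooth equivariant retraction $\pi_M$ from an invariant neighbourhood in $H$ onto $\Lambda M$.
Its derivative at $\gamma \in \Lambda M$ is an idempotent $P_M(\gamma)$ with range $T_\gamma \Lambda M$, namely multiplication by the loop of orthogonal projections onto $T_{\gamma(t)} M$.

\section{The Linear Case}
\label{sec:linear}

Let $V = (H \oplus \ell^2) \otimes \C$.
Let $\Pi_k$ be the projection onto the subspace of \emph{weight} $k$, on which $\rho_t$ acts as $e^{2\pi i k t}$.
For $k \ne 0$ this subspace is $\C^d z^k$.
Let $J$ be the real operator on $H \otimes \C$ given by $J(v z^k) = i \sign(k) v z^k$.

\begin{defn}
Let $\A$ be the Banach algebra of bounded operators $T$ on $V$ for which $t \mapsto \rho_t T \rho_{-t}$ is norm-continuous.
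We say that $T$ is \emph{homogeneous of degree $j$} if $\rho_t T \rho_{-t} = e^{2\pi i j t} T$ for all $t$.
\end{defn}

An operator of degree $j$ takes weight $k$ to weight $k+j$.
By Fej\'er's theorem every element of $\A$ is a norm limit of finite sums of homogeneous operators.
For $\phi \in H^1(S^1, M_d(\C))$ let $m_\phi$ be multiplication by $\phi$ on $H \otimes \C$, extended by zero to $V$.
It lies in $\A$ because translation is continuous on the Banach algebra $H^1(S^1,M_d(\C))$.

Fix a free ultrafilter on the positive integers and, taking the limit along it, define
\[
 \tau(T) = \lim_K \frac1K \sum_{k=1}^K \tr (\Pi_k T \Pi_k).
\]

\begin{proposition}
\label{prop:linear}
\begin{enumerate}
\item The functional $\tau$ is a bounded trace on $\A$.
It ignores the summand $\ell^2$, and $\tau(m_\phi) = \int_0^1 \tr \phi(t) \, dt$.
\item The components of an element of $\A$ from $H$ to $\ell^2$ and from $\ell^2$ to $H$ are compact.
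\item An element of the Calkin algebra of $H \otimes \C$ whose orbit under conjugation by rotations is norm-continuous commutes with the class of $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Clearly $|\tau(T)| \le d \|T\|$, so it is enough to check that $\tau(ST) = \tau(TS)$ for $S$ and $T$ homogeneous, say of degrees $j$ and $l$.
If $j + l \ne 0$ then both sides vanish.
If $j + l = 0$ then $\tr(\Pi_k S T \Pi_k) = \tr(\Pi_{k-j} T S \Pi_{k-j})$ for $k > |j|$, so the two sums differ by an amount bounded independently of $K$.
Finally, $\Pi_k m_\phi \Pi_k$ is multiplication by the mean of $\phi$.

(2) For a homogeneous operator these components factor through a single weight space of $H \otimes \C$ and so have finite rank.

(3) By Fej\'er's theorem we may assume that the element is homogeneous, of degree $j$.
Let $T$ be any lift.
Then $C_t = e^{-2\pi i j t} \rho_t T \rho_{-t} - T$ is a bounded, strongly continuous family of compact operators.
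Let $E_K = \sum_{|k| \le K} \Pi_k$.
The functions $t \mapsto \|(1 - E_K) C_t\|$ are lower semi-continuous, uniformly bounded, and tend to zero pointwise.
By dominated convergence the strong integral $C = \int_0^1 C_t \, dt$ satisfies $\|(1-E_K) C\| \to 0$, and so is compact.
Thus $T + C$ is another lift, and it is homogeneous of degree $j$.
It therefore commutes with $J$ on every weight space with $|k| > |j|$.
\end{proof}

The proof of (3) uses only that the weight spaces are finite dimensional, so it applies equally to $L^2(S^1,\C^d)$.

A trace gives characteristic classes.
The following is standard, see \cite{Ka}, and we recall the argument.

\begin{lemma}
\label{lem:chern}
Let $Z$ be a compact manifold, possibly with boundary.
A continuous family of idempotents $e \colon Z \to M_r(\A)$ has classes $c_j(e) \in H^{2j}(Z;\C)$ which are invariant under homotopy and are represented by $\tau(e (de)^{2j})$ when $e$ is smooth.
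If $e, e', a, b \colon Z \to \A$ are continuous, $e$ and $e'$ are idempotent, and
\begin{equation}
\label{eq:equiv}
 a = e' a e, \qquad b = e b e', \qquad b a = e, \qquad a b = e',
\end{equation}
then $c_j(e) = c_j(e')$.
\end{lemma}

\begin{proof}
Extend $\tau$ to matrices in the usual way.
For smooth $e$ the derivative of the form is $\tau((de)^{2j+1})$.
This vanishes because $de$ anticommutes with the involution $2e - 1$.
Applying this on $Z \times [0,1]$ gives invariance under smooth homotopy.
Continuous families and homotopies can be smoothed by approximating and then applying the holomorphic functional calculus.
For the last statement, the idempotents
\[
 \begin{pmatrix} e \cos^2 s & b \sin s \cos s \\ a \sin s \cos s & e' \sin^2 s \end{pmatrix}, \qquad 0 \le s \le \pi/2,
\]
join $e \oplus 0$ to $0 \oplus e'$.
\end{proof}

\section{The Tangent Bundle}
\label{sec:bundle}

In this section we shall prove theorems~\ref{th:local} and~\ref{th:pol}.
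Both rest on one observation.
Let $Y$ be a space with a continuous circle action and let $T$ be a norm-continuous field of operators on $V$, parametrised by $Y$, such that
\begin{equation}
\label{eq:field}
 T(\rho_t y) = \rho_t T(y) \rho_{-t}.
\end{equation}
Then the left hand side is norm-continuous in $t$, and so $T(y) \in \A$ for every $y$.

\subsection{Pontryagin Classes}

\begin{proof}[Proof of theorem~\ref{th:local}]
For $y = (\gamma, v) \in U$ write $f(y) = (f_1(y), f_2(y))$ and put
\[
 e(y) = P_M(\gamma) \oplus 1, \qquad e'(y) = P_N(f_1(y)) \oplus 1,
\]
\[
 a(y) = Df_y \, e(y), \qquad b(y) = (Df_y)^{-1} e'(y).
\]
We complexify these and regard them as operators on $V$.
The field $a$ is the derivative of $f \circ (\pi_M \times 1)$, and $b$ is obtained in the same way from local inverses of $f$.
Hence all four fields are norm-continuous.
They satisfy \eqref{eq:field}, so they take values in $\A$, and they satisfy \eqref{eq:equiv}.
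By lemma~\ref{lem:chern}, $c_j(e \circ w) = c_j(e' \circ w)$ for every continuous map $w \colon Z \to U$ from a compact manifold.

To compute $c_j(e \circ w)$, deform the first component of $w$ within $\Lambda M$ until its adjoint $\hat{w} \colon Z \times S^1 \to M$ is smooth.
Let $q_t(x)$ be the orthogonal projection onto the tangent space of $M$ at $\hat{w}(x,t)$.
By proposition~\ref{prop:linear}(1), the class is represented by
\[
 \int_0^1 \tr \big( q_t (d q_t)^{2j} \big) \, dt,
\]
where $d$ is the differential on $Z$.
For each $t$ the integrand represents the same non-zero universal multiple of $w^* \ev^* \ch_j(TM \otimes \C)$.
The same computation applies to $e'$ and $N$.

Every homology class of $U$ comes from a finite polyhedron and hence from a compact manifold with boundary.
Therefore $\ev^* \ch_j (TM \otimes \C) = f^* \ev^* \ch_j(TN \otimes \C)$ in rational cohomology.
The case $j = 0$ gives the dimensions, and the Pontryagin classes are universal polynomials in the other components.
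\end{proof}

We record a by-product for later use.

\begin{lemma}
\label{lem:block}
For $f$ as in theorem~\ref{th:local}, the component of $Df$ from $T \Lambda M$ to $T \Lambda N$ is Fredholm.
The derivative of a smooth invariant map $\Lp M \to \ell^2$ is compact.
\end{lemma}

\begin{proof}
By proposition~\ref{prop:linear}(2), the operators $a$ and $b$ above are block diagonal modulo compact operators.
So the $H$--component of $b$ is a parametrix for that of $a$.
For the second statement, apply \eqref{eq:field} and the same proposition to the derivative composed with $P_M$.
\end{proof}

\subsection{Polarisations}

Square brackets will denote classes in the Calkin algebra.
A polarisation of $T \Lambda M$ is a norm-continuous field of real elements $\mathbf{J}(\gamma)$ of the Calkin algebra such that $\mathbf{J} = [P_M] \mathbf{J} [P_M]$ and $\mathbf{J}^2 = -[P_M]$.
It is \emph{invariant} if it satisfies \eqref{eq:field}.
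The \emph{standard} polarisation is $[J][P_M]$.
Since $[J]$ commutes with multiplication operators, this agrees with the polarisation defined using trivialisations of $\gamma^* TM$.

\begin{proof}[Proof of theorem~\ref{th:pol}]
For an equivariant $C^1$--map $f$ the field $Df_\gamma \, P_M(\gamma)$ satisfies \eqref{eq:field}.
By proposition~\ref{prop:linear}(3) its class commutes with $[J]$, which is the first statement.

For the same reason an invariant polarisation $\mathbf{J}$ commutes with $[J]$.
Hence
\[
 \tfrac12 \big( [P_M] + \mathbf{J} [J] \big)
\]
is a norm-continuous field of idempotents.
It vanishes exactly where $\mathbf{J}$ is standard.
A non-zero idempotent has norm at least $1$, so the set on which it vanishes is both open and closed.
\end{proof}

Nothing changes in the second argument if the fibres are replaced by their $L^2$--completions, or the base by the space of smooth loops with its own topology.

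\section{The Space of Prime Loops}
\label{sec:prime}

From now on we write $X = \Lp M$ and $X' = \Lp N$.

\subsection{Averaging}

Although the action is not differentiable, one can still average over it.

\begin{lemma}
\label{lem:average}
Let $Y$ be an invariant open subset of $\Lambda M$, or of its product with a separable Hilbert space carrying the trivial action.
Let $F$ be a smooth map from $Y$ to a Hilbert space with a strongly continuous orthogonal circle action.
Then $\bar{F}(y) = \int_0^1 \rho_{-t} F(\rho_t y) \, dt$ is smooth and equivariant.
\end{lemma}

\begin{proof}
Composing with $\pi_M$, we may take $Y$ to be open in a Hilbert space on which the action is linear and isometric.
The orbit of $y$ is compact and $D^k F$ is continuous, so
\[
 \sup_t \|D^k F(\rho_t y') - D^k F(\rho_t y)\| \to 0 \quad \text{as } y' \to y.
\]
This justifies differentiating under the integral to all orders and shows that the derivatives are norm-continuous.
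\end{proof}

We shall use three consequences without further comment.

Firstly, every invariant open cover of $Y$ has a countable, locally finite, smooth, invariant partition of unity subordinate to it.
Indeed, $Y/S^1$ is separable and metrisable, so the cover has a countable locally finite invariant refinement, and we average a smooth partition of unity subordinate to that.

Secondly, a continuous equivariant map from $Y$ to an invariant open subset of $\Lambda N$ is equivariantly homotopic to a smooth one: approximate it by a smooth map into $H$, average, and apply $\pi_N$.
Nearby maps are joined by applying $\pi_N$ to straight lines.
Hence smooth maps which are equivariantly homotopic are smoothly so.

Thirdly, every neighbourhood of $X \times 0$ in $X \times \ell^2$ contains one of the form $\{\|v\| \le r(\gamma)\}$ with $r$ smooth, positive and invariant.
This follows from the compactness of the orbits and the first consequence.

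\subsection{Slices and Invariants}

By a \emph{monomial} we mean a finite product of components of Fourier coefficients, regarded as a complex function on $H$.
Its \emph{weight} is the sum of the frequencies of its factors.

\begin{lemma}
\label{lem:slice}
Let $\gamma \in X$.
\begin{enumerate}
\item There is a monomial $\omega$ of weight $1$ with $\omega(\gamma) \ne 0$.
\item If every monomial of weight $0$ takes the same value at $\tilde\gamma \in H$ as at $\gamma$, then $\tilde\gamma$ lies on the orbit of $\gamma$.
\item If $v \in H$ is killed by the derivative at $\gamma$ of every monomial of weight $0$, then $v$ is a real multiple of the velocity $\dot\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of frequencies which occur in $\gamma$ is symmetric about $0$ and, as $\gamma$ is prime, generates $\Z$.
This gives (1).

The monomials $|\omega|^2$ and $c \, \bar\omega^k$, where $c$ is a component of a Fourier coefficient of frequency $k \ge 0$, have weight $0$.
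For (2), the first of these allows us to rotate $\tilde\gamma$ so that $\omega(\tilde\gamma) = \omega(\gamma)$, and the others then show that $\tilde\gamma = \gamma$.
For (3), the first shows that $D\omega(v) = i \lambda \omega(\gamma)$ with $\lambda$ real, and the others then give $c(v) = i k \lambda c(\gamma)$.
\end{proof}

The set $\{\omega \ne 0\} \subseteq \Lambda M$ is open and consists of prime loops.
On it the \emph{phase} $\theta = \frac{1}{2\pi} \arg \omega$ is a smooth map to $S^1$ with $\theta(\rho_t \gamma) = \theta(\gamma) + t$.

\begin{proposition}
\label{prop:prime}
The map $X \to X/S^1$ is a principal circle bundle over a separable metrisable topological manifold modelled on $\ell^2$.
The inclusion $X \to \Lambda M$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
The derivative of $\theta$ is continuous in the $L^2$--norm and is non-zero on $\dot\gamma$, which is an $L^2$--section of $\gamma^* TM$.
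Hence it is non-zero on $T_\gamma \Lambda M$.
So $\theta^{-1}(0)$ is a smooth hypersurface, and $\{\omega \ne 0\}$ is equivariantly homeomorphic to $S^1 \times \theta^{-1}(0)$.

As $X$ is open, for the second statement it is enough to show that every compact family of loops can be uniformly approximated by a family of prime loops.
We first approximate by a family of smooth loops.
Let $\epsilon_1, \dotsc, \epsilon_d$ be the standard basis of $\R^d$ and choose $t_1, \dotsc, t_d$ close to $0$ with irrational differences.
For small $\eta > 0$, replace each $\gamma$ by
\[
 \pi_M \Big( t \mapsto \gamma(t) + \eta \sum_a |\sin \pi (t - t_a)| \, \epsilon_a \Big).
\]
This loop is smooth away from the $t_a$.
The jump in its velocity at $t_a$ is $2\pi\eta$ times a vector which is close, uniformly in the family, to the projection of $\epsilon_a$ onto $T_{\gamma(0)} M$.
At least one of these projections has length at least $d^{-1/2}$.
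Thus the corners of the loop form a non-empty subset of $\{t_1, \dotsc, t_d\}$.
No non-trivial rotation preserves such a set.
\end{proof}

The quotient $X/S^1$ has the homotopy type of a CW--complex \cite{Pa}, so $X$ has the equivariant homotopy type of a free $S^1$--CW--complex.
We may therefore use the equivariant Whitehead theorem: an equivariant map which is a weak homotopy equivalence induces a bijection on equivariant homotopy classes of maps from any such space.

\begin{proposition}
\label{prop:homotopy}
Let $c \colon M \to X$ be a map homotopic in $\Lambda M$ to the inclusion of the constant loops.
\begin{enumerate}
\item For a smooth homotopy equivalence $h \colon M \to N$ there is an equivariant homotopy equivalence $F \colon X \to X'$ which is equivariantly homotopic in $\Lambda N$ to the restriction of $\Lambda h$.
\item For an equivariant homotopy equivalence $F \colon X \to X'$, the map $h = \ev \circ F \circ c$ is a homotopy equivalence $M \to N$.
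\end{enumerate}
\end{proposition}

\begin{proof}
The first statement follows from proposition~\ref{prop:prime} and the Whitehead theorem.

For the second, the Whitehead theorem gives an equivariant map $\tilde{c} \colon M \times ES^1 \to X$ which is equivariantly homotopic in $\Lambda M$ to the projection onto the constant loops.
An equivariant map $G$ into the space of continuous loops in $N$ is determined by $\ev \circ G$ through the formula $G(y)(t) = \ev G(\rho_t y)$.
By the same formula, every homotopy of $\ev \circ G$ defines a homotopy of $G$.
Apply this to $G = F \tilde{c}$.
As $ES^1$ is contractible, $\ev \circ G$ is homotopic to $h$ composed with the projection to $M$.
Hence $F c \simeq c' h$, where $c' \colon N \to X'$ is the analogue of $c$.

A homotopy inverse of $F$ gives a map $k \colon N \to M$ in the same way.
Then $c \simeq c k h$, and composing with $\ev$ shows that $k h \simeq 1$.
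By symmetry, $h k \simeq 1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:class}, parts (1) and (2)]
If $X$ and $X'$ are equivariantly homeomorphic then $M \simeq N$ by proposition~\ref{prop:homotopy}(2).
Conversely, if $M \simeq N$ then proposition~\ref{prop:homotopy}(1) gives a map of principal bundles $X \to X'$ covering a homotopy equivalence.
By \cite{HS}, a homotopy equivalence between separable metrisable manifolds modelled on $\ell^2$ is homotopic to a homeomorphism.
By the covering homotopy theorem this homeomorphism lifts to an equivariant one.

For (2), an equivariant diffeomorphism $X \times \ell^2 \to X' \times \ell^2$ defines an equivariant homotopy equivalence $F \colon X \to X'$.
By theorem~\ref{th:local}, $F^* \ev^* p_j(N) = \ev^* p_j(M)$.
Pulling back along $c$ gives $h^* p_j(N) = p_j(M)$ for the homotopy equivalence $h$ of proposition~\ref{prop:homotopy}(2).
\end{proof}

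\section{Equivariant Diffeomorphisms}
\label{sec:class}

The goal of this section is to show that the only obstruction to a stable equivariant diffeomorphism, beyond homotopy theory, lies in the tangent bundle.
All maps in this section are smooth and equivariant unless we say otherwise, and so are all homotopies.
We regard a homotopy as defined for $s \in \R$ and independent of $s$ on each of $(-\infty, 0]$ and $[1, \infty)$.

\begin{defn}
A \emph{formal map} from $X$ to $X'$ is a pair $(F,A)$, where $F \colon X \to X'$ is a map and $A \colon TX \to F^* TX'$ is a bundle map which is Fredholm on each fibre.
Smoothness of $A$ means that $\hat{A}(\gamma) = A_\gamma P_M(\gamma)$ is a smooth map into the bounded operators on $H$.
A map $g$ is \emph{Fredholm} if $(g, Dg)$ is a formal map.
\end{defn}

\begin{theorem}
\label{th:formal}
The manifolds $X \times \ell^2$ and $X' \times \ell^2$ are equivariantly diffeomorphic if and only if there is a formal map $(F,A)$ in which $F$ is an equivariant homotopy equivalence.
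\end{theorem}

Necessity follows from lemma~\ref{lem:block}.
We shall prove sufficiency in section~\ref{sec:repeat}.

\subsection{Fredholm Maps}

\begin{proposition}
\label{prop:integrate}
Every formal map is homotopic to one of the form $(g,Dg)$.
If $(g_0, Dg_0)$ and $(g_1, Dg_1)$ are homotopic as formal maps then $g_0$ and $g_1$ are homotopic through Fredholm maps.
\end{proposition}

\begin{proof}
Let $\partial$ be differentiation along the circle.
For a smooth positive invariant function $\varepsilon$ on $X$ put
\[
 \sigma(\gamma) = \pi_M \big( e^{\varepsilon(\gamma) \partial^2} \gamma \big).
\]
The heat operators are compact, norm-smooth in positive time, and strongly continuous at time $0$.
So $\sigma$ is smooth where it is defined and has compact derivative.
Given an invariant neighbourhood of the diagonal in $X \times X$, near each orbit every sufficiently small value of $\varepsilon$ places $(\gamma, \sigma(\gamma))$ in that neighbourhood.
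A partition of unity achieves this on all of $X$.

Let $(F_s, A_s)$ be a homotopy of formal maps.
Writing $\sigma$ for $\sigma(\gamma)$, define
\[
 B_s(\gamma) = F_s(\sigma) + \hat{A}_s(\sigma)(\gamma - \sigma) \in H.
\]
Every term in the derivative of $B_s$ other than $\hat{A}_s(\sigma)$ factors through $D\sigma$.
Hence $DB_s$ agrees with $\hat{A}_s(\sigma)$ modulo compact operators.
For $r \in [0,1]$ put $C_{s,r} = (1-r) F_s + r B_s$ and
\[
 F_{s,r} = \pi_N \circ C_{s,r}, \qquad A_{s,r} = D\pi_N(C_{s,r}) \big( (1-r) A_s + r DB_s \big).
\]
Replace $DB_s$ by $\hat{A}_s(\sigma)$ in the last formula and treat $\sigma$ as an independent variable.
The resulting expressions are continuous in $(s, r, \gamma, \sigma)$ and reduce to $F_s(\gamma)$ and $A_s(\gamma)$ when $\sigma = \gamma$.
Being prime and being Fredholm are open conditions.
So, for a suitable $\varepsilon$, every $(F_{s,r}, A_{s,r})$ is a formal map from $X$ to $X'$.

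By the chain rule, $A_{s,1} = DF_{s,1}$ for all $s$.
Applied to a constant homotopy, this proves the first statement.
If $A_s = DF_s$ then $A_{s,r} = DF_{s,r}$ for all $r$.
So in the situation of the second statement, the maps $F_{s,r}$ along the three sides $s = 0$, $r = 1$ and $s = 1$ of the square form the required homotopy.
\end{proof}

Bundle maps can be carried along homotopies.
Given a homotopy $F_s \colon X \to \Lambda N$, put $P_s = P_N(F_s(\gamma))$ and solve the linear equation $\partial_s W_s = [\partial_s P_s, P_s] W_s$ with $W_0 = 1$.
Then $W_s P_0 = P_s W_s$, so $W_s$ is a smooth equivariant isomorphism $F_0^* T\Lambda N \to F_s^* T\Lambda N$.
We refer to this as \emph{parallel transport}.

\begin{corollary}
\label{cor:inverse}
Let $(F,A)$ be a formal map in which $F$ is an equivariant homotopy equivalence.
Then there are Fredholm maps $g \colon X \to X'$ and $g' \colon X' \to X$ such that $g' g$ and $g g'$ are homotopic to the identity through Fredholm maps.
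\end{corollary}

\begin{proof}
By proposition~\ref{prop:integrate} it is enough to show that $(F,A)$ is invertible up to homotopy of formal maps.
Let $F'$ be a homotopy inverse of $F$.
Parallel transport gives an isomorphism $W$ such that $(F F', W)$ is homotopic to the identity.
Define $A'$ over $F'$ by $A' = A^* W$, the adjoint being taken in the metrics induced from $H$.
Then $A A' = A A^* W$, and this is joined to $W$ by the Fredholm operators $((1-r) A A^* + r) W$.
So $(F',A')$ is a right inverse of $(F,A)$.
By the same argument it has a right inverse of its own, and it is therefore a two-sided inverse.
\end{proof}

\subsection{Embeddings and Tubes}

\begin{lemma}
\label{lem:embed}
Let $G_s \colon X \to X'$ be a homotopy of Fredholm maps and let $\vartheta$ be a continuous invariant function on $X$.
There is a smooth invariant map $u \colon X \to \ell^2$ with bounded image such that
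\[
 (s,\gamma) \mapsto (s, G_s(\gamma), u(\gamma))
\]
is a closed embedding, and $\vartheta < b \circ u$ for some continuous positive function $b$ on $\ell^2$.
\end{lemma}

\begin{proof}
Enumerate the real and imaginary parts of the monomials of weight $0$ as $q_1, q_2, \dotsc$.
Choose $\eta_j > 0$ such that $\eta_j \arctan q_j$ is bounded by $2^{-j}$, and so are its first $j$ derivatives on the ball of radius $j$ in $H$.
Then $u_1 = (\eta_j \arctan q_j)_j$ is a smooth bounded map to $\ell^2$.

Fredholm maps are locally proper \cite{Sm} and orbits are compact.
So $X$ has a locally finite cover by invariant open sets $U_i$ such that $G$ is proper on $[0,1] \times \overline{U_i}$ and $\vartheta$ is bounded on $U_i$.
Choose smooth invariant functions $\chi_i$ supported in $U_i$ with $\sum \chi_i^2 = 1$.
Put $u_2 = (\chi_i)_i$ and $u = (u_1, u_2)$, and identify $\ell^2 \oplus \ell^2$ with $\ell^2$.

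Every point of $\ell^2 \oplus \ell^2$ has a neighbourhood whose preimage under $u$ lies in a single $U_i$: either its second component has a non-zero coordinate, or it is not in the closure of the image.
It follows that the displayed map is proper and, by a partition of unity, that $b$ exists.

The map is injective because $u_1$ separates orbits, by lemma~\ref{lem:slice}(2), and the action on $X'$ is free.
Its derivative has closed range because $DG_s$ is Fredholm.
Suppose that $v \ne 0$ is killed by both $DG_s$ and $Du$ at $\gamma$.
By lemma~\ref{lem:slice}(3), $\dot\gamma$ is a multiple of $v$.
Hence $t \mapsto \rho_t \gamma$ is differentiable in $H$, and $t \mapsto \rho_t G_s(\gamma)$ has derivative zero.
So $G_s(\gamma)$ is a constant loop, which is absurd.
The map is thus a proper injective immersion.
\end{proof}

\begin{defn}
A subset of $X \times \ell^2$ is \emph{controlled} if it lies in $\{\|v\| \le R(\gamma)\}$ for some continuous invariant function $R$.
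A diffeomorphism of $X \times \ell^2$ is \emph{controlled} if it and its inverse take controlled sets to controlled sets.
A \emph{tube} is an open embedding $X \times \ell^2 \to X' \times \ell^2$ whose second component is bounded and which takes closed controlled sets to closed sets.
\end{defn}

A composite of tubes is a tube.
The controlled diffeomorphisms form a group.
It contains the fibrewise linear automorphisms, the fibre-preserving diffeomorphisms which move points a bounded distance, and the diffeomorphisms which are the identity outside a controlled set.

\begin{proposition}
\label{prop:tube}
For every Fredholm map $g \colon X \to X'$ there is a tube $\varphi$ with $\varphi(\gamma, 0) = (g(\gamma), u(\gamma))$ for some $u$.
\end{proposition}

\begin{proof}
Let $j = (g,u)$ be the closed embedding given by lemma~\ref{lem:embed} for a constant homotopy.
Its normal bundle $\nu$ has fibres
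\[
 \nu_\gamma = \{ (w,v) \in T_{g(\gamma)} X' \oplus \ell^2 : Dg^* w + Du^* v = 0 \}.
\]
As $Dg$ is Fredholm, so is the projection $\nu_\gamma \to \ell^2$.
We claim that $\nu$ is equivariantly isomorphic to $X \times \ell^2$.

Fix $\gamma_0$ and a phase $\theta$ near its orbit, adjusted by a constant so that $\theta(\gamma_0) = 0$.
Choose trigonometric polynomials $w_1, \dotsc, w_m \in H$ such that the functionals $\langle \cdot, w_i \rangle$ separate the points of $\ker Dg_{\gamma_0}^*$.
The formula
\[
 (w,v) \mapsto \big( v, (\langle w, \rho_{\theta(\gamma)} w_i \rangle)_i \big) \in \ell^2 \oplus \R^m
\]
defines an invariant map on $\nu$ near the orbit.
It is smooth because the orbits of the $w_i$ are.
At $\gamma_0$ it is injective with closed, infinite dimensional range.
Following it by the orthogonal projection onto that range gives an invariant trivialisation of $\nu$ over an invariant neighbourhood of $\gamma_0$.

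The transition functions between these trivialisations are invariant, so they define a principal $GL(\ell^2)$--bundle over the metrisable space $X/S^1$.
It is trivial since $GL(\ell^2)$ is contractible in the norm topology \cite{Ku}.
Hence there is a norm-continuous equivariant isomorphism $L_0 \colon X \times \ell^2 \to \nu$.
The condition $\|L - L_0\| < \|L_0^{-1}\|^{-1}$ is convex and implies that $L$ is invertible.
Near each orbit it is satisfied by an $L$ which is constant in a local trivialisation.
A partition of unity gives a smooth equivariant isomorphism $L$, proving the claim.

Now $\Phi(\gamma, v) = (\pi_N \times 1)(j(\gamma) + L_\gamma v)$ is a local diffeomorphism along $X \times 0$ and restricts there to a closed embedding.
As in the tubular neighbourhood theorem \cite[IV.5]{La}, it is an open embedding on some neighbourhood $O$ of $X \times 0$.
Choose a neighbourhood of $j(X)$ which is closed in $X' \times \ell^2$, lies in $\Phi(O)$, and has bounded second component.
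Choose $r$ so that $\{\|v\| \le r(\gamma)\}$ lies in $O$ and is carried into this neighbourhood.
Then $\Phi$ is a closed embedding on that set.
With $\beta(v) = v / \sqrt{1 + \|v\|^2}$, the map $\varphi(\gamma, v) = \Phi(\gamma, r(\gamma) \beta(v))$ is a tube.
\end{proof}

\subsection{Infinite Repetition}
\label{sec:repeat}

To make some room we use two copies of $\ell^2$.
Put $E = X \times \ell^2 \times \ell^2$ and $E' = X' \times \ell^2 \times \ell^2$.
The definitions above apply with $\ell^2 \times \ell^2$ as the fibre.

\begin{proposition}
\label{prop:unknot}
Let $\psi \colon E \to E$ be a tube with $\psi(\gamma,0,0) = (G_0(\gamma), a(\gamma), 0)$, where $G_0$ is homotopic to the identity through Fredholm maps.
Then on each controlled subset of $E$ the map $\psi$ agrees with a controlled diffeomorphism.
\end{proposition}

\begin{proof}
Let $\delta(\gamma)$ be the minimum of $1$ and the distance in $H$ from $\gamma$ to $\Lambda M \smallsetminus X$.
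This function is invariant, $1$--Lipschitz, and positive on $X$.
Along a path in $E$ whose speed is at most a constant multiple of $\delta$, the function $\delta$ decays at most exponentially.
As $\Lambda M$ is closed in $H$, such a path converges in $E$ at any finite time.
This is how we shall verify that flows exist.

\emph{The zero section.}
Let $G_s$ be the homotopy, with $G_1$ the identity, and let $a_s$ be a homotopy from $a$ to $0$ through multiples of $a$ by scalars in $[0,1]$.
Apply lemma~\ref{lem:embed} to $G_s$ and to
\[
 \vartheta(\gamma) = \max_s \frac{\| \partial_s (G_s(\gamma), a_s(\gamma)) \|}{\delta(G_s(\gamma))},
\]
obtaining $u$ and $b$.
Put $j_s = (G_s, a_s, u)$.

As $\psi$ is a tube, $(G_0, a)$ is a closed embedding of $X$ in $X \times \ell^2$.
By a partition of unity and averaging, $u$ extends along it to a smooth bounded invariant map $\tilde{u}$ on $X \times \ell^2$.
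The shear $(\gamma, v_1, v_2) \mapsto (\gamma, v_1, v_2 + \tilde{u}(\gamma, v_1))$ is controlled and carries $\psi(\cdot,0,0)$ to $j_0$.

The track of $j_s$ is a closed submanifold of $\R \times E$ on which the last two components are bounded.
Extend $\partial_s j_s$ to a time-dependent vector field $\xi$ on $E$ which has no $v_2$--component, vanishes when $\|(v_1,v_2)\|$ is large, and satisfies $\|\xi\| < b(v_2) \delta(\gamma)$.
This is possible locally, and the conditions are convex and invariant.
So a partition of unity and lemma~\ref{lem:average} give a global invariant extension.
Along a trajectory $v_2$ is constant, so the flow exists.
At time $1$ it is a controlled diffeomorphism carrying $j_0$ to $j_1$.
Finally, $j_1(\gamma) = (\gamma, 0, u(\gamma))$, and the shear by $-u(\gamma)$ carries this to the zero section.

\emph{A neighbourhood of the zero section.}
We now have a controlled diffeomorphism $\Gamma$ such that $\Gamma \psi$ fixes the zero section pointwise.
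Write $v = (v_1,v_2)$ and $\Gamma\psi(\gamma, v) = (x(\gamma,v), y(\gamma,v))$, and for $s \ne 0$ put
\[
 \psi_s(\gamma, v) = \big( x(\gamma, s v), s^{-1} y(\gamma, s v) \big).
\]
This extends smoothly to $s = 0$, where it is a fibrewise linear automorphism.
The track of $\psi_s$ is an open embedding of $\R \times E$ in itself, and its velocity field vanishes on the zero section.
Choose a smooth invariant cut-off function on $E$ which equals $1$ near the zero section and has controlled support, on which the velocity field is defined and has norm less than $\delta$ for all $s \in [0,1]$.
Multiply the field by this function.
The resulting flow $\Xi_s$ exists for $s \in [0,1]$ and is controlled, and $\Xi_1 \psi_0 = \psi_1$ near the zero section.
Thus $\psi$ agrees near the zero section with the controlled diffeomorphism $\Theta_0 = \Gamma^{-1} \Xi_1 \psi_0$.

\emph{A controlled set.}
Let $S \subseteq \{\|v\| \le R(\gamma)\}$, where we may take $R$ smooth and positive.
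Let $\chi \ge 0$ be a smooth function which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$.
Let $\kappa$ be the time $1$ flow of the vertical field $-c(\gamma) \chi(\|v\|^2 / R(\gamma)^2) v$.
For a sufficiently large smooth invariant function $c$, it carries $S$ into the set on which $\psi = \Theta_0$.
It is the identity outside $\{\|v\| \le 2R(\gamma)\}$, whose image under $\psi$ is closed and controlled.
Hence $\psi \kappa \psi^{-1}$ extends by the identity to a controlled diffeomorphism $\kappa'$ of $E$.
Then $(\kappa')^{-1} \Theta_0 \kappa$ agrees with $\psi$ on $S$.
\end{proof}

\begin{corollary}
\label{cor:limit}
For $\psi$ as in proposition~\ref{prop:unknot}, the direct limit $E_\infty$ of the sequence $E \xrightarrow{\psi} E \xrightarrow{\psi} \dotsb$ is equivariantly diffeomorphic to $E$.
\end{corollary}

\begin{proof}
Let $\alpha_i \colon E \to E_\infty$ be the canonical open embeddings, so that $\alpha_{i+1} \psi = \alpha_i$.
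We define controlled diffeomorphisms $\Gamma_i$ and controlled invariant open sets $S_i$, starting from $\Gamma_1 = 1$ and $S_0 = \emptyset$.
Given $\Gamma_i$, choose $S_i$ to contain $S_{i-1}$, $\{\|v\| \le i\}$ and $\Gamma_i^{-1}(\psi(E))$.
Choose a controlled diffeomorphism $\Theta$ which agrees with $\psi$ on $\Gamma_i(S_i)$ and put $\Gamma_{i+1} = \Theta \Gamma_i$.

Then $\alpha_{i+1} \Gamma_{i+1} = \alpha_i \Gamma_i$ on $S_i$.
As the $S_i$ exhaust $E$, these maps define an injective local diffeomorphism $E \to E_\infty$.
Its image contains $\alpha_i \psi(E) = \alpha_{i-1}(E)$ for all $i > 1$, so it is surjective.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:formal}]
Let $g$ and $g'$ be as in corollary~\ref{cor:inverse} and let $\varphi$ and $\varphi'$ be the tubes given by proposition~\ref{prop:tube}.
Then $\varphi \times \beta \colon E \to E'$ and $\varphi' \times \beta \colon E' \to E$ are tubes.
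Their composite $E \to E$ takes $(\gamma,0,0)$ to $(\varphi'(g(\gamma), u(\gamma)), 0)$.

Write $\varphi'_1$ for the first component of $\varphi'$.
By the two statements of lemma~\ref{lem:block}, each of the maps
\[
 \gamma \mapsto \varphi'_1(g(\gamma), r u(\gamma)), \qquad 0 \le r \le 1,
\]
is Fredholm.
For $r = 0$ it is $g' g$.
So the composite satisfies the hypothesis of proposition~\ref{prop:unknot}, and by symmetry so does the composite $E' \to E'$.
By corollary~\ref{cor:limit}, the direct limit of $E \to E' \to E \to \dotsb$ is equivariantly diffeomorphic both to $E$ and to $E'$.
\end{proof}

\subsection{The Complexified Tangent Bundle}

It remains to produce formal maps from finite dimensional data.
A real loop is determined by its non-negative frequencies, and on these one may act by complex matrices.
This is why only the complexified tangent bundle matters.

\begin{proof}[Proof of theorem~\ref{th:class}, part (3) and the final statement]
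We may assume that $h$ is smooth and that there is a smooth isomorphism $\mu \colon TM \otimes \C \to h^* TN \otimes \C$.
Extend $\mu$ by zero on the normal bundle of $M$, so that it becomes a smooth map $M \to M_d(\C)$.
For $v \in T_\gamma \Lambda M$ define
\[
 A_\gamma v = \operatorname{Re} \big( (\mu \circ \gamma) (v - i J v) \big) \in T_{h \circ \gamma} \Lambda N.
\]
This is a smooth equivariant bundle map over $\Lambda h$.
Let $\Pi_\pm$ be the projections onto the positive and negative weights.
Modulo finite rank operators, the complexification of $A_\gamma$ is
\[
 m_{\mu \circ \gamma} \Pi_+ + m_{\bar\mu \circ \gamma} \Pi_-.
\]
By proposition~\ref{prop:linear}(3), the $\Pi_\pm$ commute with multiplication operators modulo compact operators.
Hence the same formula with $\mu^{-1}$ in place of $\mu$ defines a parametrix, and $A_\gamma$ is Fredholm.

Take $F$ as in proposition~\ref{prop:homotopy}(1), with both $F$ and its homotopy to $\Lambda h$ smooth.
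Parallel transport of $A$ gives a formal map over $F$, and theorem~\ref{th:formal} proves (3).

Finally, let $h$ be a homotopy equivalence which preserves the rational Pontryagin classes.
Then $h^* TN \otimes \C$ and $TM \otimes \C$ have the same Chern character, so their difference in $K^0(M)$ is a torsion class.
Their complex rank is $\dim M$, which is in the stable range.
So if that class vanishes then they are isomorphic, and (3) applies.
\end{proof}

The same argument bounds the ambiguity in general.
Consider the manifolds $N$ which admit a homotopy equivalence from $M$ preserving the rational Pontryagin classes.
The number of equivariant diffeomorphism types among the corresponding $\Lp N \times \ell^2$ is at most the order of the torsion subgroup of $K^0(M)$.

\section{The Dirac Operator on a Loop Space}
\label{sec:dirac}

\subsection{The Witten Genus}

\begin{proof}[Proof of corollary~\ref{cor:witten}]
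The homotopy equivalence of theorem~\ref{th:class}(2) has degree $\pm 1$, so it preserves all the Pontryagin numbers up to a common sign.
The coefficients of the Witten genus are linear combinations of these numbers.
\end{proof}

Neither the smooth structure alone nor the topological action alone can see the Pontryagin classes.

\begin{corollary}
There is a Hilbert manifold with infinitely many continuous free circle actions by diffeomorphisms, any two of which are conjugate by a homeomorphism and no two of which are conjugate by a $C^1$--diffeomorphism.
\end{corollary}

\begin{proof}
There are infinitely many closed manifolds homotopy equivalent to $\C P^3$ which are distinguished by the integer $k$ for which $p_1 = k x^2$, where $x$ generates $H^2$; see \cite{MY,Wa}.
A homotopy equivalence preserves $x^2$.
The spaces of prime loops in these manifolds are homotopy equivalent and hence diffeomorphic \cite{BK,EE}.
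Now apply parts (1) and (2) of theorem~\ref{th:class}.
\end{proof}

On the other hand, theorem~\ref{th:class} shows that $\Lp \Sigma \times \ell^2$ is equivariantly diffeomorphic to $\Lp S^n \times \ell^2$ for every homotopy $n$--sphere $\Sigma$.
Some homotopy spheres have non-zero $\alpha$--invariant \cite{Hi}.
So the stabilised action determines the Witten genus as a power series but does not determine its refinement in real K-theory.

\subsection{Spin Structures}

The obstructions to a spin structure on a polarised Hilbert bundle are characteristic classes of the polarisation.
For the standard polarisation of a loop space they are the transgressions of $w_2$ and of $\frac12 p_1$ \cite{Mc}.
If the circle action is ignored they have no intrinsic meaning, since by Kuiper's theorem the bundle is trivial and carries a constant polarisation.

For an equivariant Dirac operator one needs an invariant polarisation.
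Say that it has \emph{positive energy} if, at the constant loops, it is given by the sign of the weight.
This is the choice made in \cite{Wi}.

\begin{corollary}
Over the space of contractible smooth loops in $M$, the $L^2$--completed tangent bundle has exactly one invariant polarisation of positive energy.
\end{corollary}

\begin{proof}
Such a polarisation is standard at a constant loop.
Apply theorem~\ref{th:pol} in the form noted after its proof.
\end{proof}

In \cite{St1} the spin structure on the co-Riemannian bundle is obtained from an equivariant isomorphism with this $L^2$--bundle.
The polarisation used there, and with it the obstruction which the string condition removes, is therefore forced by equivariance and positivity of energy.

\end{document}
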